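\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\ii}{\mathrm i}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks

\title{Asymptotic expansions of all orders for lattice walks\\ with arbitrary steps confined to a quadrant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
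\maketitle

\begin{abstract}
Consider the walks confined to a quadrant whose steps belong to a finite weighted subset of $\Z^2$, not contained in a half-plane. For the number of walks of length $n$ between two given points, we prove an asymptotic expansion of every order in powers of $n$ and $\ln n$, with discrete polyharmonic coefficients. This settles for the quadrant a problem raised by Chapon, Fusy and Raschel. When the two coordinates are correlated, we also compute all the leading logarithmic terms. They give a criterion for non-D-finiteness which applies to models with a rational exponent. An almost sure expansion for a branching random walk killed outside the quadrant follows as well. The proofs combine Edgeworth-type corrections of the Brownian modes with a decomposition whose coefficients are martingales.
\end{abstract}

\section{Introduction}

The first order asymptotics of a random walk confined to a cone are due to Denisov and Wachtel (2015, \cite{DW}). For a centred walk in a quadrant, the probability of going from $x$ to $y$ in $n$ steps is of order $n^{-1-p}$, where $p>1$ is determined by the correlation of the two coordinates. Bostan, Raschel and Salvy (2014, \cite{BRS}) deduced from the irrationality of $p$ that many counting series are not D-finite. Bostan, Bousquet-M\'elou and Melczer (2021, \cite{BBM}) extended this argument to large steps, where they also met models with an infinite orbit and a rational $p$, about which it says nothing.

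Chapon, Fusy and Raschel (2020, \cite{CFR}) began the study of the subsequent terms. They obtained a complete expansion for Brownian motion in a cone, observed that the coefficients of a lattice expansion must be discrete polyharmonic functions, and worked out some solvable models. Nessmann (2024, \cite{N}) proved the expansion for orbit-summable walks. Elvey Price, Nessmann and Raschel (2023, \cite{ENR}) developed a method based on theta functions for small steps, applied it to two models, and discovered logarithmic terms in one of them. The half-line was treated by Denisov, Tarasov and Wachtel (2024, \cite{DTW}). The planar results rest on exact formulas for the generating function, which are not available for a general step set. To our knowledge the following question has remained open: does every quadrant model have a complete expansion, and on which scale?

We answer it for all finite step sets not contained in a half-plane, with arbitrary positive weights. Nothing is assumed about the size of the steps or about the group of the walk. We also explain the logarithms: their leading coefficients are powers of the first Birkhoff invariant of a map attached to the steps. If this invariant is not zero, then the counting series is not D-finite, whether or not $p$ is rational.

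Our key decomposition resembles an idea of Gao and Liu (2018, \cite{GL}), which we use for the killed branching random walk. To expand the counting measure of a branching random walk, they separate a diffusive part, described by Edgeworth series, from an initial part, of which only finitely many martingales are retained at each order. Here the neighbourhood of the corner plays a role similar to that of the initial generations.

Section \ref{sec2} describes the model and states the results. Section \ref{sec3} collects the preliminaries and states the key decomposition. The theorems are proved in Section \ref{sec4}, and the decomposition is proved in Section \ref{sec5}.

\section{Main results}\label{sec2}

\subsection{Description of the model}

Let $\cS\subset\Z^2$ be a finite set, contained in no closed half-plane bounded by a line through the origin. Give each $s\in\cS$ a weight $w_s>0$. The function $\Phi(z)=\sum_s w_se^{z\cdot s}$ has a unique minimiser $z_*\in\R^2$. Let $X=(X_1,X_2)$ have the law $\P(X=s)=w_se^{z_*\cdot s}/\Phi(z_*)$, so that $\E X=0$.

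Let $\cL$ be the group generated by $\cS$. We assume that both coordinate projections of $\cL$ equal $\Z$. This is no restriction, since if the first one is $g\Z$ we may replace $x_1$ by $\lceil x_1/g\rceil$. Fix a coset of $\cL$ in $\Z^2$, and let $Q$ be the set of its points with $x_1,x_2\ge1$. Functions on $Q$ are extended by zero to the coset.

Let $(S_n)$ be the random walk with step $X$ and let $T$ be its exit time from $Q$. For $x,y\in Q$ set
\[
q_n(x,y)=\P_x(S_n=y,\ T>n),\qquad Pf(x)=\E f(x+X),\qquad A=I-P .
\]
The total weight of the paths of length $n$ from $x$ to $y$ in $Q$ equals $\Phi(z_*)^ne^{z_*\cdot(x-y)}q_n(x,y)$, so it suffices to study $q_n$. An upper star refers to the reversed walk, whose step is $-X$.

Let $d$ be the index in $\cL$ of the group $\cL_0$ generated by $\cS-\cS$. We call $n$ \emph{compatible} with $(x,y)$ if $y-x-ns\in\cL_0$ for $s\in\cS$. The compatible times form one class modulo $d$, and $q_n(x,y)=0$ at all other times.

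Write $\sigma_r^2=\E X_r^2$ and
\[
\theta=\arccos\Big(-\frac{\E X_1X_2}{\sigma_1\sigma_2}\Big)\in(0,\pi),\qquad p=\frac\pi\theta,\qquad
\zeta=\zeta(x)=\frac{e^{\ii\theta/2}x_1/\sigma_1+e^{-\ii\theta/2}x_2/\sigma_2}{\sqrt2\,\sin\theta}.
\]
Then $\E\zeta(X)^2=0$, $\E|\zeta(X)|^2=1$, and $\zeta$ maps the quadrant onto the wedge $|\arg\zeta|\le\theta/2$. Let $m$ be the least positive integer in $p\Z$, with $m=\infty$ if $p$ is irrational. Thus $m\ge2$, and $m=2$ only if $p=2$, that is, if $X_1$ and $X_2$ are uncorrelated.

\subsection{The main results}

Put $\N=\{0,1,\dots\}$ and $\cE=\{kp+j:\ k,j\in\N,\ k\ge1\}$.

\begin{thm}[Expansion of every order]\label{thm1}
There are real functions $V_{\alpha,l}$ on $Q\times Q$, indexed by $\alpha\in\cE$ and the integers $0\le l\le\alpha-p$, with the following property. For every $\kappa\ge p$ and $y\in Q$ there are $C,\eta>0$ such that
\begin{equation}\label{main}
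\bigg|q_n(x,y)-\sum_{\alpha\in\cE,\ \alpha\le\kappa}\ \sum_{0\le l\le\alpha-p}V_{\alpha,l}(x,y)\frac{(\ln n)^l}{n^{1+\alpha}}\bigg|\le\frac{C|x|^C}{n^{1+\kappa+\eta}}
\end{equation}
for all $x\in Q$ and all compatible $n\ge2$. Each $V_{\alpha,l}$ is a finite sum of products $f(x)g(y)$ with $A^{j}f=(A^*)^{j}g=0$, where $j=\lfloor\alpha-p\rfloor+1$.
\end{thm}

To describe the logarithms we need some notation. Let $\varphi(z)=\E e^{z\cdot X}$. By the holomorphic Morse lemma, there are coordinates $z=z(u,v)$ near $0\in\C^2$ in which
\begin{equation}\label{morse}
\varphi(z)=1+uv,\qquad z\cdot x=-u\zeta-v\bar\zeta+O\big((|u|+|v|)^2|x|\big).
\end{equation}
For $r=1,2$ let $\iota_r$ be the nontrivial germ of a holomorphic involution which preserves both $z_r$ and $\varphi$. For example, $\iota_1(z)=(z_1,z_2')$, where $z_2'$ is obtained by applying the implicit function theorem to $(\varphi(z_1,z_2')-\varphi(z))/(z_2'-z_2)=0$. By \eqref{morse}, its linear part is $(u,v)\mapsto(e^{-\ii\theta}v,e^{\ii\theta}u)$. Since $uv$ is preserved, there are holomorphic germs $\gamma_r$ such that
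\begin{equation}\label{iota}
\iota_r(u,v)=(ve^{-\gamma_r},ue^{\gamma_r}),\qquad\gamma_r\circ\iota_r=\gamma_r,\qquad\gamma_1(0)=\ii\theta=-\gamma_2(0).
\end{equation}
Hence $\Theta=\iota_2\circ\iota_1$ has the form $\Theta(u,v)=(ue^{\vartheta},ve^{-\vartheta})$ with $\vartheta(0)=2\ii\theta$. For small steps the two involutions generate the group of the walk \cite{BM}. For large steps they were considered in \cite{BBM}.

A change of coordinates $(u,v)\mapsto(ue^\chi,ve^{-\chi})$ with $\chi(0)=0$ preserves \eqref{morse} and adds $\chi\circ\Theta-\chi$ to $\vartheta$. If $p\ne2$, then $e^{2\ii\theta}\ne\pm1$, and the monomials $u,v,u^2,v^2$ can be removed from $\vartheta$ in this way. In that case we always choose the coordinates so that
\begin{equation}\label{birk}
\vartheta=2\ii(\theta+\theta_1uv)+O\big((|u|+|v|)^3\big),\qquad\text{and we set}\qquad\tau=-\frac{p\,\theta_1}{\theta}.
\end{equation}
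The number $\theta_1$ is the first Birkhoff invariant of $\Theta$. It depends only on the moments of $X$ of order at most four.

Call $(x,y)$ \emph{non-degenerate} if the walk started at $x$ and the reversed walk started at $y$ can both reach, inside $Q$, arbitrarily distant points of some cone $\{c\le x_2/x_1\le1/c\}$ with $c>0$.

\begin{thm}[Leading logarithms]\label{thm2}
Assume that $p\ne2$. Then for all $l\in\N$,
\begin{equation}\label{lead}
V_{p+l,l}=\binom{p+l}{l}\tau^l\,V_{p,0},
\end{equation}
and $V_{p,0}(x,y)>0$ for every non-degenerate pair $(x,y)$.
\end{thm}

In other words, the terms \eqref{lead} add up to $V_{p,0}(x,y)(n-\tau\ln n)^{-1-p}$.

\begin{cor}[Non-D-finiteness]\label{cor}
Assume that $p\ne2$ and $\theta_1\ne0$. For every non-degenerate pair $(x,y)$, the series $\sum_nq_n(x,y)t^n$ satisfies no nontrivial linear differential equation with polynomial coefficients.
\end{cor}

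For rational $p\neq2$, \eqref{birk} shows that $\theta_1\ne0$ if and only if $\Theta^m$ differs from the identity at order three. There is also a simple formula when the third moments vanish.

\begin{prop}\label{twist}
Assume that $p\ne2$ and that all third moments of $X$ vanish. With $c=\cos\theta$ and $\mu_{ij}=\E(X_1/\sigma_1)^i(X_2/\sigma_2)^j$, we have
\[
\theta_1=\frac{(1+2c^2)\big[c(\mu_{40}+\mu_{04})+4(\mu_{31}+\mu_{13})\big]+18c\,\mu_{22}}{24\sin^3\theta}.
\]
\end{prop}

For example, take the four steps $\pm(2,1)$, $\pm(1,3)$ with unit weights. Then $\theta=3\pi/4$ and $p=4/3$. Moreover $\mu_{40}+\mu_{04}=3$, $\mu_{31}+\mu_{13}=51/(25\sqrt2)$ and $\mu_{22}=13/25$, which gives $\theta_1=2/25$. The series counting the excursions from the corner is therefore not D-finite, although its exponent is rational.

\begin{rem}
(1) In \cite{BBM}, sixteen models with a rational exponent and an infinite orbit are left undecided. Corollary \ref{cor} provides a finite test for such models; we have not run it through their list. (2) For weighted small steps, Dreyfus, Elvey Price and Raschel (2024, \cite{DER}) characterised the D-finiteness of the three-variable generating function. Corollary \ref{cor} concerns a single endpoint and arbitrary steps. (3) When $p=2$ or $\theta_1=0$, Theorem \ref{thm1} holds, but we do not decide D-finiteness.
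\end{rem}

Finally, consider a branching random walk started by one particle at $x\in Q$. The offspring law has mean $\rho>1$ and finite variance. The displacements are independent copies of $X$, independent of the offspring numbers, and particles born outside $Q$ are killed. Let $Z_n(y)$ be the number of particles of generation $n$ at $y$.

\begin{thm}[Expansion for the killed branching random walk]\label{thm3}
For each $y\in Q$ there are real random variables $W_{\alpha,l}$, the limits of the martingales \eqref{mart}, such that for every $\kappa\ge p$, as $n\to\infty$ along compatible times,
\[
\frac{Z_n(y)}{\rho^n}=\sum_{\alpha\in\cE,\ \alpha\le\kappa}\ \sum_{0\le l\le\alpha-p}W_{\alpha,l}\frac{(\ln n)^l}{n^{1+\alpha}}+o\Big(\frac1{n^{1+\kappa}}\Big)\qquad\text{a.s.}
\]
\end{thm}

In \cite{GL}, each term of the expansion is a martingale limit multiplied by a derivative of an Edgeworth series. Our expansion of the resolvent of the killed walk has a similar form, with three differences. First, the Edgeworth series must satisfy the boundary conditions on both axes. We write them as integrals of plane waves, as in the Sommerfeld--Malyuzhinets theory of diffraction by a wedge \cite{BLG}. Their amplitudes solve a formal problem for a pair of involutions, of the type studied by Moser and Webster \cite{MW}. Secondly, the martingales are not polynomials. We obtain them by separating scales in space rather than in time, through a lattice version of the corner expansion of Kondrat'ev \cite{K}. Thirdly, the diffusive part acts back on the corner, so the decomposition must be iterated, as in the method of compound expansions \cite{MNP}. Theorem \ref{thm3} uses the decomposition of \cite{GL}.

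In the sequel, $c$ and $C$ denote positive constants whose values may vary.

\section{Preliminary results}\label{sec3}

\subsection{The resolvent and the positive harmonic function}

Let $G_\lambda=(\lambda+A)^{-1}$, acting on $\ell^2(Q)$, and put $G_\lambda(x,y)=G_\lambda\delta_y(x)$. Then
\begin{equation}\label{gf}
\sum_{n\ge0}q_n(x,y)t^n=t^{-1}G_{1/t-1}(x,y).
\end{equation}

\begin{lem}\label{resolv}
For some $r_0<1$, the convex hull $\mathcal W$ of the disc $\{|s|\le r_0\}$ and of the $d$-th roots of unity satisfies $\|G_\lambda\|\le1/\operatorname{dist}(1+\lambda,\mathcal W)$ whenever $1+\lambda\notin\mathcal W$. In particular, there is $\omega>\pi/2$ such that $\|G_\lambda\|\le C/|\lambda|$ for $|\arg\lambda|\le\omega$.
\end{lem}

\begin{proof}
By Plancherel's identity, the numerical range of $P$ lies in the convex hull of the values $\varphi(\ii\xi)$, $\xi\in\R^2$. These have modulus one at only finitely many points $\xi_0$ of the dual torus of $\cL$. At such a point $\varphi(\ii\xi_0)^d=1$ and
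\[
\varphi(\ii\xi_0+\ii\xi)=\varphi(\ii\xi_0)\big(1-\tfrac12\E(\xi\cdot X)^2+O(|\xi|^3)\big).
\]
So the numerical range lies in $\mathcal W$ when $r_0$ is close to $1$. The resolvent of a bounded operator is bounded by the inverse of the distance to its numerical range.
\end{proof}

\begin{lem}[\cite{DW}, Theorem 1 and the construction of $V$]\label{lemDW}
For each $x\in Q$ we have $\P_x(T>n)=O(n^{-p/2})$, and the limit $V(x)=\lim_n\E_x[\Re\zeta(S_n)^p;\,T>n]$ exists. It satisfies $AV=0$ and $0\le V(x)\le C|x|^p$. If $(x,y)$ is non-degenerate, then $V(x)>0$ and $V^*(y)>0$.
\end{lem}

We shall use the following consequence:
\begin{equation}\label{uniq}
\text{if }Ah=0\text{ and }h=c_0\Re\zeta^p+O(|x|^{p-1/2})\text{ with }c_0\in\C,\text{ then }h=c_0V.
\end{equation}
Indeed, $h(x)=\E_x[h(S_n);\,T>n]$. By Hoeffding's inequality, the error term contributes at most $Cn^{-p/2}(\sqrt n\ln n)^{p-1/2}+o(1)$, which tends to $0$.

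\subsection{Plane waves near the boundary}

\begin{lem}\label{wave}
There are functions $\beta_r(z,n)$, $B_r(z)$ $(r=1,2)$ and $\Psi_0(z,x)$, holomorphic for $z$ in a fixed neighbourhood of $0$, with the following properties. We have $B_r(0)\ne0$. Uniformly in $z$, $\beta_r(z,n)=1+O(e^{-cn})$ for $n\ge1$, and $\Psi_0(z,x)=O(e^{-c|x|})$. Finally, the function
\[
\Psi(z,x)=e^{z\cdot x}\beta_1(z,x_2)\beta_2(z,x_1),\qquad x\in Q,
\]
satisfies
\begin{equation}\label{source}
(\varphi(z)-P)\Psi(z,\cdot)(x)=B_1(z)e^{z_1x_1}\ind{x_2=1}+B_2(z)e^{z_2x_2}\ind{x_1=1}+\Psi_0(z,x).
\end{equation}
\end{lem}

\begin{proof}
We use a Wiener--Hopf factorisation of $K(Y)=\varphi(z)-\E[e^{z_1X_1}Y^{X_2}]$. At $z=0$, the quotient $K(Y)/(2-Y-Y^{-1})$ is a Laurent polynomial with positive real part on the unit circle, so its winding number is zero. Grouping the zeros of $K$, we obtain for small $z$
\[
K(Y)=K_+(Y)\,Y^{-1}(Y-Y_1)(Y-Y_2)\,K_-(Y).
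\]
Here $Y_1=e^{z_2}$, and $Y_2$ is the other zero near $1$. The factor $K_+$ is a polynomial in $Y$ without zeros in $|Y|\le1$. The factor $K_-$ is a polynomial in $1/Y$ with constant term $1$, whose zeros lie in $|Y|\le1-c$. The three groups of zeros stay apart, so the factors are holomorphic in $z$.

Write $1/K_-(Y)=\sum_{j\ge0}k_jY^{-j}$, where the $k_j$ decay exponentially, and set
\[
\beta_1(z,n)=K_-(Y_1)\sum_{0\le j<n}k_jY_1^{-j},\qquad g(n)=Y_1^n\beta_1(z,n)\qquad(n\in\Z).
\]
Let $\mathsf S$ be the shift, $\mathsf Sg(n)=g(n+1)$. Then $K_-(\mathsf S)g(n)=K_-(Y_1)Y_1^n\ind{n\ge1}$. The operator $\mathsf S^{-1}(\mathsf S-Y_1)(\mathsf S-Y_2)$ maps $Y_1^n\ind{n\ge1}$ to a sequence equal to $-Y_1Y_2$ at $n=1$ and to $0$ for $n\ge2$. Since $K_+(\mathsf S)$ involves only forward shifts, we get for $n\ge1$
\[
K(\mathsf S)g(n)=B_1\ind{n=1},\qquad B_1=-K_+(0)K_-(Y_1)Y_1Y_2 .
\]
Thus, in the half-plane $x_2\ge1$, the function $e^{z_1x_1}g(x_2)$ produces exactly the first term of \eqref{source}. Define $\beta_2$ and $B_2$ symmetrically, and define $\Psi_0$ by \eqref{source}. Where $x_1\ge x_2$, replacing $\beta_2$ by $1$ causes an error $O(e^{-c|x|})$ if $z$ is small enough. The region $x_2\ge x_1$ is treated in the same way.
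\end{proof}

\subsection{The expansion of integrals of plane waves}

Fix $\varepsilon>0$, small compared with the radii of convergence of the germs above. From now on,
\[
a=\ln u,\qquad b=\ln v,\qquad L=\ln\lambda,\qquad\partial=\partial_a-\partial_b .
\]
For $0<\lambda<\varepsilon^3$ put
\[
\cI[f]=\int_{\lambda/\varepsilon}^{\varepsilon}f(u,\lambda/u)\,\frac{du}u .
\]
On the path of integration we have $uv=\lambda$ and $a+b=L$. A family $(H_x)_{x\in Q}$ of smooth functions on $[0,\varepsilon]^2$ is called \emph{tame} if
\[
|\partial_u^i\partial_v^jH_x(u,v)|\le C_{ij}|x|^{i+j}e^{-c(u+v)|x|}\qquad\text{for all }i,j\ge0 .
\]

\begin{lem}\label{integ}
Let $(H_x)$ be tame, let $\mu,\nu,\kappa\ge0$ and $\eta>0$, and let $\Pi(a,b)$ be a polynomial. Then, uniformly in $\lambda$ and $x$,
\[
\cI[H_xu^\mu v^\nu\Pi]=\sum_{\alpha\le\kappa,\ l}\lambda^\alpha L^lC_{\alpha,l}(x)+O\big(\lambda^\kappa|x|^{2\kappa-\mu-\nu+\eta}\big),\qquad C_{\alpha,l}=O\big(|x|^{2\alpha-\mu-\nu+\eta}\big).
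\]
The sum is finite, and consists of terms of three kinds:
\begin{itemize}
\item[(a)] terms with $\alpha\in\nu+\N$ and $l\le\deg_b\Pi$;
\item[(b)] terms with $\alpha\in\mu+\N$ and $l\le\deg_a\Pi$;
\item[(c)] for $\alpha\in(\mu+\N)\cap(\nu+\N)$, the product of $\lambda^\alpha\cI[\Pi]$ and the Taylor coefficient of $u^{\alpha-\mu}v^{\alpha-\nu}$ in $H_x$. Here $\cI[\Pi]$ is a polynomial in $L$ of degree at most $1+\deg\Pi$.
\end{itemize}
\end{lem}

\begin{proof}
First fix $x$ and an integer $M>\kappa$. Taylor's formula in each variable gives
\[
H_x=\sum_{i,j<M}H_{ij}u^iv^j+\sum_{j<M}u^Mv^jg_j(u)+\sum_{i<M}u^iv^M\tilde g_i(v)+O(u^Mv^M),
\]
with $g_j$ and $\tilde g_i$ bounded. The last term contributes $O(\lambda^\kappa)$.

If $\mu'\ne\nu'$, then $u^{\mu'}v^{\nu'}\Pi\,du/u$ has the primitive $u^{\mu'}v^{\nu'}(\mu'-\nu'+\partial)^{-1}\Pi$ along the path. Its values at the two ends are of kinds (a) and (b). The case $\mu'=\nu'$ gives kind (c).

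The term $u^Mv^jg_j(u)$ contributes $O(\lambda^\kappa)$ if $\nu+j>\kappa$. Otherwise it contributes
\[
\lambda^{\nu+j}\int_0^\varepsilon u^{\mu+M-\nu-j}g_j(u)\Pi(a,L-a)\frac{du}u+O(\lambda^\kappa),
\]
which is of kind (a). The terms containing $\tilde g_i$ are symmetric.

To obtain the dependence on $x$, multiply $u$ and $v$ by $|x|$, and put $\Lambda=\lambda|x|^2$. This produces the factor $|x|^{-\mu-\nu}$ and turns $\Pi$ into a polynomial with coefficients $O(|x|^{\eta/2})$. It turns $H_x$ into a function on $[0,\varepsilon|x|]^2$ whose derivatives are $O(e^{-c(u+v)})$, uniformly in $x$. If $\Lambda\le\varepsilon^2$, the preceding argument applies to the part of the path with $u,v\le\varepsilon$. On the part $u\ge\varepsilon$ we use Taylor's formula in $v=\Lambda/u$, and symmetrically on the part $v\ge\varepsilon$. For each monomial in $a,b$, we obtain an expansion in $\Lambda$ and $\ln\Lambda$ with bounded coefficients and remainder $O(\Lambda^\kappa)$. If $\Lambda>\varepsilon^2$, the integral is bounded and each term of this expansion is $O(\Lambda^\kappa|x|^{\eta/2})$. Substituting $\Lambda=\lambda|x|^2$ completes the proof.
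\end{proof}

Since $\theta<\pi$, \eqref{morse} gives $\Re(z\cdot x)\le-c(u+v)|x|$ for $u,v\in[0,\varepsilon]$ and $x\in Q$. Let $h(u,v)$ be holomorphic. By \eqref{morse} and Cauchy's inequalities on discs of radius $\varepsilon/|x|$, the families
\[
h\Psi\qquad\text{and}\qquad|x|\big(h\Psi-h(0)\Psi(0,x)e^{-u\zeta-v\bar\zeta}\big)
\]
are tame. The second assertion is the first step of the Edgeworth expansion of a plane wave. It shows that, up to an error $O(|x|^{2\alpha-\mu-\nu-1/2})$, the coefficient of $\lambda^\alpha L^l$ in $\cI[h\Psi u^\mu v^\nu\Pi]$ equals that in
\begin{equation}\label{model}
h(0)\Psi(0,x)\int_0^\infty e^{-u\zeta-v\bar\zeta}u^\mu v^\nu\Pi(a,b)\frac{du}u,\qquad v=\lambda/u .
\end{equation}
Here extending the range of integration has changed the coefficients by only $O(e^{-c|x|})$. For $\mu\notin\Z$, the series for the modified Bessel function reads
\begin{equation}\label{bessel}
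\int_0^\infty e^{-u\zeta-\lambda\bar\zeta/u}u^\mu\frac{du}u=\sum_{j\ge0}\frac{(-\lambda|\zeta|^2)^j}{j!}\Big[\Gamma(\mu-j)\zeta^{-\mu}+\Gamma(-\mu-j)(\lambda\bar\zeta)^\mu\Big].
\end{equation}

\subsection{Notation and a key decomposition}

Put $p_0=p$ if $p\notin\Z$, and $p_0=p-1$ if $p\in\Z$. In both cases $1\le p_0\le m-1$. A pair $(\alpha,l)$, which stands for the term $\lambda^\alpha L^l$, is called \emph{regular} if $\alpha\in\N$ and $l=0$. It is called \emph{admissible} if it is regular, or if $\alpha\in\cE$ and $0\le l\le\alpha-p_0$. Sums of admissible pairs are admissible, and every admissible pair other than $(0,0)$ has $\alpha\ge1$. The non-regular admissible pairs with $\alpha-l=p_0$ are
\[
\pi_l=(p+l,\,l)\ \text{ if }p\notin\Z,\qquad\pi_l=(p+l,\,l+1)\ \text{ if }p\in\Z\qquad(l\in\N).
\]

The decaying Brownian modes are the functions
\[
\Xi_k(x)=\zeta^{-kp}-(-1)^k\bar\zeta^{-kp},\qquad k\ge1 .
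\]
They are harmonic in the wedge and vanish on its sides.

\begin{prop}[Key decomposition]\label{key}
Let $N\ge6$. Suppose that for each $k\ge1$ with $kp<N$ we are given a function $U_k^0$ on $Q$ such that
\begin{equation}\label{modes}
U_k^0=\Gamma(kp)\,\Xi_k+O(|x|^{-kp-1/2}),\qquad AU_k^0=O(|x|^{-N}).
\end{equation}
Then every function $f=O(|x|^{-N})$ on $Q$ has a unique decomposition
\begin{equation}\label{decomp}
f=\sum_{kp<N-4}c_k(f)\,AU_k^0+Aw,\qquad w=O(|x|^{4-N}).
\end{equation}
The functions $h_k(y)=c_k(\delta_y)$ satisfy $A^*h_k=0$, so that $h_k(S_n^*)\ind{T^*>n}$ are martingales.
\end{prop}

The proof is given in Section \ref{sec5}.

\section{Proofs of the main results}\label{sec4}

\subsection{Outline of proofs}

We need functions $U_k(\lambda,\cdot)$ which solve $(\lambda+A)U_k=0$ away from the corner, up to an error of high order. We seek them in the form $\cI[\Psi\Omega]$. By \eqref{source}, the amplitude $\Omega$ should make the integrals of the two boundary sources vanish.

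By \eqref{iota}, $\iota_r$ lifts to the involution $(a,b)\mapsto(b-\gamma_r,a+\gamma_r)$, which preserves $a+b$. For a function $\Omega$ of $(a,b)$, define $J_r\Omega$ by requiring that, on each curve $a+b=L$, the pull-back of $B_r\Omega\,da$ by $\iota_r$ be $B_r(J_r\Omega)\,da$. Then $J_r^2=I$ and
\[
J_r\Omega=-e^{\psi_r}\,\Omega\circ\iota_r,\qquad e^{\psi_r}=\frac{B_r\circ\iota_r}{B_r}\,(1+u\partial_u\gamma_r-v\partial_v\gamma_r),\qquad\psi_r(0)=0 .
\]
In particular $\psi_r\circ\iota_r=-\psi_r$, and
\begin{equation}\label{JJ}
J_1J_2\Omega=e^\psi\,\Omega\circ\Theta,\qquad\psi=\psi_1+\psi_2\circ\iota_1 .
\end{equation}
Put $\ell(i,j)=\min(i,j)+|i-j|/m$. The construction is divided into three lemmas.

\begin{lem}\label{ampl}
For each $k\ge1$, the equation $J_1J_2F=F$ has a formal solution
\[
F=u^{kp}\sum_{i,j\ge0}\Pi_{ij}(a,b)\,u^iv^j,\qquad\Pi_{00}=1,
\]
where the polynomials $\Pi_{ij}$ satisfy
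\begin{equation}\label{deg}
\deg\Pi_{ij}\le\ell(i,j),\qquad\deg_a\Pi_{ij}\le i,\qquad\deg_b\Pi_{ij}\le(j-m+1)^+ .
\end{equation}
If $k=1$ and $p\ne2$, the homogeneous part of degree $l$ of $\Pi_{ll}$ is $(\tau a)^l/l!$.
\end{lem}

Given an integer $N\ge6$, let $F_k$ be the sum of the terms of this series with $i+j\le3N$, and set
\[
\Omega_k=F_k+J_1F_k,\qquad U_k(\lambda,x)=\cI[\Psi(z,x)\,\Omega_k].
\]
For fixed $\lambda$, the function $U_k(\lambda,\cdot)$ decays exponentially.

\begin{lem}\label{edge}
For every $\kappa\ge0$ we have, with sums over admissible pairs,
\begin{align}
U_k(\lambda,x)&=\sum_{\alpha\le\kappa}\lambda^\alpha L^l\,U_k^{(\alpha,l)}(x)+O(\lambda^\kappa|x|^{2\kappa}),&U_k^{(\alpha,l)}&=O(|x|^{2\alpha}),\label{U1}\\
(\lambda+A)U_k(\lambda,x)&=\sum_{\alpha\le N}\lambda^\alpha L^l\,f_k^{(\alpha,l)}(x)+O(\lambda^N|x|^{-N}),&f_k^{(\alpha,l)}&=O(|x|^{-N}).\label{U2}
\end{align}
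The function $U_k^0=U_k^{(0,0)}$ satisfies $AU_k^0=f_k^{(0,0)}$ and \eqref{modes}.
\end{lem}

\begin{lem}\label{crit}
If $p\ne2$ and $l\le N$, then $U_k^{\pi_l}=2g_l\ind{k=1}\Re\zeta^p+O(|x|^{p-1/2})$, where
\[
g_l=\Gamma(-p)\frac{\tau^l}{l!}\ \text{ if }p\notin\Z,\qquad g_l=\frac{(-1)^{p+1}}{p!}\frac{\tau^l}{(l+1)!}\ \text{ if }p\in\Z .
\]
\end{lem}

Proposition \ref{key} then expresses $G_\lambda$, for $\lambda>0$, as a combination of the $U_k$ and of rapidly decaying functions. We extend the resulting expansion to complex $\lambda$ and conclude by singularity analysis.

\subsection{Proofs of Lemmas \ref{ampl}, \ref{edge} and \ref{crit}}

\begin{proof}[Proof of Lemma \ref{ampl}]
Write $(i',j')\prec(i,j)$ if $i'\le i$, $j'\le j$ and the two sites differ. By \eqref{JJ},
\[
J_1J_2(u^{kp+i}v^j\Pi)=u^{kp+i}v^j\,e^{\psi+\vartheta(kp+i-j+\partial)}\Pi,
\]
where $\partial$ acts on $\Pi$ only. Since $e^{2\ii\theta kp}=1$, the equation for $F$ is the recursion
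\begin{equation}\label{rec}
\big(e^{2\ii\theta(i-j+\partial)}-1\big)\Pi_{ij}=-\sum_{(i',j')\prec(i,j)}D_{i-i',j-j'}(i'-j'+\partial)\,\Pi_{i'j'} .
\end{equation}
Here the entire function $D_{ij}(t)$ is the coefficient of $u^iv^j$ in $e^{\psi+\vartheta(kp+t)}$.

\medskip\noindent{\bf Step 1.} We solve \eqref{rec}. Call $(i,j)$ \emph{resonant} if $i-j\in p\Z$. At a non-resonant site, the operator on the left is an invertible power series in $\partial$, and its inverse raises no degree. At a resonant site, it is $\partial$ times such a series, and we must choose a right inverse of $\partial$. If $i\ge j$, we take $I_a\sum_{n\ge0}(\partial_bI_a)^n$, where $I_a=\int_0^a$. This operator raises the total degree by one and does not raise $\deg_b$. If $i<j$, we take the symmetric one, which does not raise $\deg_a$.

We check \eqref{deg} by induction, noting that the three bounds are nondecreasing in $i$ and $j$. At a resonant site, $\ell$ is an integer which exceeds its value at every preceding site. This proves the first bound. The degree in $a$ can increase only if $i\ge j$, and then $\ell(i,j)\le i$. The degree in $b$ can increase only if $j-i=sm$ for an integer $s\ge1$, and then $\ell(i,j)=j-s(m-1)\le j-m+1$.

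\medskip\noindent{\bf Step 2.} Let $k=1$ and $p\ne2$. Then $m\ge3$, so that
\begin{equation}\label{half}
\ell(i,j)\le(i+j)/2,\quad\text{with equality only if }i=j .
\end{equation}
Among the sites preceding $(l,l)$, the degree $l-1$ can therefore be reached only at $(l-1,l-1)$, $(l,l-1)$ and $(l-1,l)$. The last two are non-resonant, and the operators in \eqref{rec} linking these four sites do not depend on $l$. So the part $\Pi^\circ_l$ of degree $l$ of $\Pi_{ll}$ satisfies $\partial\Pi^\circ_l=\tau'\Pi^\circ_{l-1}$ for a constant $\tau'$ independent of $l$. With our right inverse, $\Pi^\circ_l=(\tau'a)^l/l!$.

It remains to show that $\tau'=\tau$. On the $2$-jets of functions vanishing at $0$, composition with $\Theta$ is diagonal in the basis $u,v,u^2,v^2,uv$, by \eqref{birk}. Only $uv$ has eigenvalue $1$. The coefficient of $uv$ is thus the unique $\Theta$-invariant linear form equal to $1$ on $uv$. Since $\iota_r\circ\Theta\circ\iota_r=\Theta^{-1}$ and $\iota_r$ preserves $uv$, this form is also $\iota_r$-invariant. It therefore vanishes on $\psi_1$, on $\psi_2$ and on $\psi$.

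Consequently there is a quadratic polynomial $\chi$ with $\chi(0)=0$ such that $\psi=\chi-\chi\circ\Theta$ up to terms of order three. For $F'=u^pe^\chi(1+\tau uv\,a)$, the terms of order at most two in $u^{-p}(J_1J_2F'-F')$ reduce to $2\ii(p\theta_1+\theta\tau)uv=0$. The equations \eqref{rec} with $i+j\le2$ determine $\partial\Pi_{11}$ uniquely, so $\tau'=\tau$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{edge}]
By a \emph{standard term} of order $i+j$ we mean a function $h(u,v)\,u^{kp+i}v^j\Pi(a,b)$, where $h$ is holomorphic and $\Pi$ obeys the bounds \eqref{deg}, or the image of such a function under the exchange of $(u,a)$ with $(v,b)$. Each $J_r$ maps a standard term to a finite sum of standard terms of the same order.

\medskip\noindent{\bf Step 1.} We show that for a tame family $(H_x)$, the expansion of $\cI[H_x\Omega_k]$ in Lemma \ref{integ} contains only admissible pairs.

Consider a standard term with $\mu=kp+i$ and $\nu=j$; the exchanged terms are symmetric. In kind (b) we have $\alpha\in\cE$ and $\alpha-l\ge kp$. In kind (a), $\alpha$ is an integer. If moreover $l\ge1$, then $\alpha\ge j\ge m$, so that $\alpha\in\cE$ and $\alpha-l\ge m-1$. These pairs are admissible.

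Kind (c) occurs only if $kp$ and $\alpha\ge kp$ are integers. Its total contribution is $\lambda^\alpha\cI[\Pi]$, where $\Pi$ is the coefficient of $(uv)^\alpha$ in the formal expansion of $H_x\Omega_k$. The site $(\alpha-kp,\alpha)$ is resonant, and $\ell_0:=\ell(\alpha-kp,\alpha)\le\alpha-m+1$. The preceding sites give to $\Pi$ only terms of degree at most $\ell_0-1$. Let $\Pi^\circ$ be the part of degree $\ell_0$ of the coefficient of $F_k$ at the site itself. Then the part of degree $\ell_0$ of $\Pi$ is
\[
H_x(0,0)\big[\Pi^\circ(a,b)-\Pi^\circ(b,a)\big],
\]
where the second term comes from $J_1F_k$. Its integral vanishes, because $\cI$ is invariant under the exchange of $u$ and $v$. So $\cI[\Pi]$ has degree at most $\ell_0\le\alpha-p_0$ in $L$, as required.

Taking $H_x=\Psi$ proves \eqref{U1}.

\medskip\noindent{\bf Step 2.} We show that $\Omega_k-J_r\Omega_k$ is a finite sum of standard terms of order greater than $3N$. For $r=1$ it is zero. Let $R=J_1J_2F_k-F_k$, and expand its holomorphic factors by Taylor's formula. The terms of order at most $3N$ cancel by \eqref{rec}. Those which remain are standard, because the bounds \eqref{deg} are nondecreasing. The claim follows from the identity $J_2\Omega_k-\Omega_k=(I-J_2)J_1R$.

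\medskip\noindent{\bf Step 3.} We prove \eqref{U2}. By \eqref{source},
\[
(\lambda+A)U_k=\cI[\Psi_0\Omega_k]+\sum_{r=1,2}\ind{x_{3-r}=1}\,\cI\big[e^{z_rx_r}B_r\Omega_k\big].
\]
The family $|x|^{3N}\Psi_0$ is tame, so Step 1 deals with the first term.

For the other two, apply Cauchy's theorem in the variable $a$, with $b=L-a$, to the form $\varpi=e^{z_rx_r}B_r\Omega_k\,da$. The path of $\cI$ and its image under $\iota_r$ run in opposite directions. We close them into a loop by the two arcs
\[
a=\ln\varepsilon-s\gamma_r(\lambda/\varepsilon,\varepsilon)\qquad\text{and}\qquad b=\ln\varepsilon+s\gamma_r(\varepsilon,\lambda/\varepsilon),\qquad0\le s\le1 .
\]
The loop lies in a vertical strip on which $\varpi$ is holomorphic. Since $\iota_r$ preserves $z_r$, the integral of $\varpi$ over the image path is $\cI[e^{z_rx_r}B_rJ_r\Omega_k]$. Hence
\[
2\,\cI\big[e^{z_rx_r}B_r\Omega_k\big]=\cI\big[e^{z_rx_r}B_r(\Omega_k-J_r\Omega_k)\big]-\int_{\rm arcs}\varpi .
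\]

The family $e^{z_rx_r}\ind{x_{3-r}=1}$ is tame. By Step 2, Lemma \ref{integ} applies to the first integral on the right with $\kappa=N$ and $\mu+\nu>3N+1$. Kind (c) does not occur, since it requires $2\alpha\ge\mu+\nu$. This integral therefore has the form \eqref{U2}.

On the arcs, \eqref{morse} and \eqref{iota} give
\[
z_r=-\frac{\varepsilon\,e^{\pm\ii\theta(s-1/2)}}{\sqrt2\,\sigma_r\sin\theta}+O(\varepsilon^2).
\]
Thus $\Re z_r\le-c\varepsilon$ there, even for complex $\lambda$ with $|\lambda|\le2\varepsilon^3$. On the first arc, a standard term $h\,u^\mu v^\nu\Pi$ contributes $\lambda^\nu$ times a polynomial in $L$ of degree at most $\deg_b\Pi$. The coefficients of this polynomial are holomorphic in $\lambda$ and are $O(e^{-cx_r})$. Taylor's formula in $\lambda$ yields terms of kind (a), with exponentially small coefficients and remainder. The second arc likewise yields kind (b). This proves \eqref{U2}.

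\medskip\noindent{\bf Step 4.} Letting $\lambda\to0$ in \eqref{U1} and \eqref{U2} gives $AU_k^0=f_k^{(0,0)}$. Up to standard terms of positive order, $\Omega_k=u^{kp}-(-1)^kv^{kp}$. By Lemma \ref{integ} and \eqref{model},
\[
U_k^0=\Gamma(kp)\Psi(0,x)\,\Xi_k+O(|x|^{-kp-1/2}).
\]
Now $\Psi(0,x)-1$ decays exponentially in $\min(x_1,x_2)$, while $|\Xi_k|\le C\min(x_1,x_2)|x|^{-kp-1}$. So the factor $\Psi(0,x)$ can be dropped, and \eqref{modes} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{crit}]
A standard term contributes to the pair $\pi_l$ only if $\deg\Pi\ge l$. For $p\in\Z$ this is immediate from Lemma \ref{integ}. For $p\notin\Z$ we use in addition that kind (c) has integer exponents. By \eqref{half}, such a term has $i+j\ge2l+1$ or $i=j=l$. Its contribution is $O(|x|^{2p+2l-kp-i-j+\eta})$, which is $O(|x|^{p-1/2})$ unless $k=1$ and $i=j=l$.

By Lemma \ref{ampl}, it remains to use \eqref{model} with the amplitude
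\[
\frac{(\tau uv)^l}{l!}\,\big(u^pa^l+v^pb^l\big).
\]
If $p\notin\Z$, differentiate \eqref{bessel} $l$ times in $\mu$ at $\mu=p$. This shows that $u^pa^l$ gives to $\lambda^pL^l$ the coefficient $\Gamma(-p)\bar\zeta^p$. If $p\in\Z$, only kind (c) contributes to $\lambda^pL^{l+1}$. Since $\cI[a^l]$ has leading term $-L^{l+1}/(l+1)$, the coefficient is then $-(-\bar\zeta)^p/(p!\,(l+1))$. The term $v^pb^l$ gives the same expressions with $\zeta$ in place of $\bar\zeta$. Finally, $\Re\zeta^p$ vanishes on the axes, so the factor $\Psi(0,x)$ can be dropped as before.
\end{proof}

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $y\in Q$.

\medskip\noindent{\bf Step 1.} We expand $G_\lambda(\cdot,y)$ for $\lambda>0$. Let $\kappa\ge p$ be an integer, and construct the $U_k$ with $N=4\kappa+12$. Let $f=O(|x|^{-N'})$ with $6\le N'\le N$. Proposition \ref{key}, applied with $N'$, and \eqref{U2} give
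\[
(\lambda+A)\Big(w+\sum_kc_k(f)U_k\Big)=f+\sum_{\alpha\ge1}\lambda^\alpha L^lf_{\alpha,l}+O_{\ell^2}(\lambda^N),\qquad f_{\alpha,l}=O(|x|^{4-N'}).
\]
The sum runs over finitely many admissible pairs and includes the term $\lambda w$.

Start from $f=\delta_y$, cancel each $f_{\alpha,l}$ by the same procedure, and continue. Each round raises the least power of $\lambda$ in the error by at least one, and costs four powers of $|x|$. After $\kappa+2$ rounds we have a finite sum over admissible pairs
\begin{equation}\label{approx}
\widetilde G_\lambda=\sum_{\alpha,l}\lambda^\alpha L^l\Big(w_{\alpha,l}+\sum_kc_{k,\alpha,l}\,U_k(\lambda,\cdot)\Big),\qquad w_{\alpha,l}\in\ell^2(Q),\quad c_{k,0,0}=h_k(y),
\end{equation}
such that $\|(\lambda+A)\widetilde G_\lambda-\delta_y\|=O(\lambda^{\kappa+1})$. By Lemma \ref{resolv}, $\|G_\lambda(\cdot,y)-\widetilde G_\lambda\|=O(\lambda^\kappa)$. Inserting \eqref{U1}, we obtain
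\begin{equation}\label{Gexp}
G_\lambda(x,y)=\sum_{\alpha\le\kappa}\lambda^\alpha L^l\,G^{(\alpha,l)}(x,y)+O(\lambda^\kappa|x|^{2\kappa}),\qquad G^{(\alpha,l)}(x,y)=O(|x|^{2\alpha}),
\end{equation}
with a sum over admissible pairs. Asymptotic expansions being unique, the coefficients do not depend on $\kappa$, provided $\kappa>\alpha$.

\medskip\noindent{\bf Step 2.} We pass to complex $\lambda$. The remainder $R_\kappa(\lambda)$ in \eqref{Gexp} is holomorphic in the sector $|\arg\lambda|\le\omega$, $0<|\lambda|\le\varepsilon^3/2$. By Lemma \ref{resolv}, it is $O(|x|^{2\kappa}/|\lambda|)$ there. The function
\[
R_\kappa(\lambda)\,\lambda^{-\kappa}\exp\Big(-\ii\frac{\kappa+1}{2\omega}L^2\Big)
\]
is therefore $O(|x|^{2\kappa})$ on the boundary of the upper half of this sector, and it grows at most like a power of $1/|\lambda|$ inside. The Phragm\'en--Lindel\"of principle, used in the same way in the lower half, yields
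\[
|R_\kappa(\lambda)|\le C|x|^{2\kappa}|\lambda|^{\kappa-(\kappa+1)|\arg\lambda|/\omega}.
\]
Fix $\omega'\in(\pi/2,\omega)$. For $|\arg\lambda|\le\omega'$, the exponent tends to infinity with $\kappa$. So the expansion holds to every order in this sector, with constants which are polynomial in $|x|$.

\medskip\noindent{\bf Step 3.} We extract the coefficients. The series \eqref{gf} is a monomial times a function of $t^d$. By Lemma \ref{resolv}, it extends to a $\Delta$-domain indented at the $d$-th roots of unity, and it is bounded away from these points, uniformly in $x$. By Step 2, at $t=1$ it has an expansion in the terms $(1-t)^\alpha\ln^l(1-t)$ with $(\alpha,l)$ admissible.

We apply singularity analysis \cite[Theorems VI.2, VI.3 and VI.5]{FS}. A remainder $O(|1-t|^K)$ contributes $O(n^{-1-K})$, with a constant proportional to that in the remainder. At compatible times, the $d$ singularities contribute equally. Finally,
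\begin{equation}\label{transfer}
[t^n]\,(1-t)^\alpha\ln^l(1-t)\sim\partial_\alpha^l\bigg(\frac{n^{-1-\alpha}}{\Gamma(-\alpha)}\Big(1+\sum_{j\ge1}\frac{e_j(\alpha)}{n^j}\Big)\bigg)
\end{equation}
as a complete expansion, where the $e_j$ are polynomials. Regular pairs contribute nothing. If $\alpha$ is an integer, the highest power of $\ln n$ is $l-1$. By the definition of $p_0$, this proves \eqref{main}, with $V_{\alpha,l}(x,y)=O(|x|^{2\alpha})$.

\medskip\noindent{\bf Step 4.} Insert \eqref{main} into $q_{n+1}(\cdot,y)=Pq_n(\cdot,y)$. It follows that $AV_{\alpha,l}(\cdot,y)$ is a linear combination of the $V_{\alpha',l'}(\cdot,y)$ with $\alpha'\le\alpha-1$. Hence $A^jV_{\alpha,l}(\cdot,y)=0$ for $j>\alpha-p$. Time reversal gives the same property for $A^*$ in the variable $y$.

Next, let $Ah=0$ and $h=O(|x|^{K})$ for an integer $K\ge0$. Apply \eqref{decomp} to the reversed walk, with $f=\delta_x$ and $N=K+8$, and sum against $h$. The term $A^*w$ gives zero, because $|x|^Kw$ is summable. So $h$ is a linear combination of the finitely many functions $h_k^*$. By induction on $j$, the space $\{h:A^jh=0,\ h=O(|x|^K)\}$ has finite dimension.

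The functions $V_{\alpha,l}(\cdot,y)$, $y\in Q$, thus span a space of finite dimension. Their coordinates in a basis of this space are finite linear combinations of values $V_{\alpha,l}(x,y)$, so they are annihilated by $(A^*)^j$ as functions of $y$. This is the required factorisation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $\kappa>p+l$ in \eqref{approx}. If $\pi_l$ is the sum of two admissible pairs, then one of them is non-regular. Comparing the differences between the two entries of each pair, we see that the other one is $(0,0)$. Since the functions $w_{\alpha,l}$ and $U_k^0$ are bounded, Lemma \ref{crit} gives
\[
G^{\pi_l}(\cdot,y)=\sum_kh_k(y)U_k^{\pi_l}+O(1)=2g_lh_1(y)\Re\zeta^p+O(|x|^{p-1/2}).
\]
The pair $\pi_l-(1,0)$ is not admissible, so the equation $(\lambda+A)G_\lambda(\cdot,y)=\delta_y$ implies $AG^{\pi_l}(\cdot,y)=0$. By \eqref{uniq},
\begin{equation}\label{Gcrit}
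G^{\pi_l}(x,y)=2g_l\,V(x)\,h_1(y).
\end{equation}
In \eqref{transfer}, only the pair $\pi_l$ contributes to $n^{-1-p-l}(\ln n)^l$. It does so with the factor $(-1)^l/\Gamma(-p-l)$ if $p\notin\Z$, and with the factor $(-1)^{p+1}(l+1)(p+l)!$ if $p\in\Z$. In both cases,
\[
V_{p+l,l}(x,y)=2d\binom{p+l}l\tau^l\,V(x)h_1(y),
\]
which proves \eqref{lead}.

Since $V_{p,0}\ge0$, it remains to show that $h_1(y)=0$ implies $V^*(y)=0$. If $h_1(y)=0$, then \eqref{decomp} gives $\delta_y=Ag$ with $g=O(|x|^{-2p})$. Let $\chi_R$ be a $1/R$-Lipschitz function equal to $1$ for $|x|\le R$ and to $0$ for $|x|\ge2R$. As $A^*V^*=0$,
\[
0=\sum_xV^*(x)\,A(\chi_Rg)(x)=V^*(y)+O(R^2\cdot R^p\cdot R^{-1}\cdot R^{-2p}).
\]
The error tends to zero as $R\to\infty$, because $p>1$.
\end{proof}

\subsection{Proofs of Corollary \ref{cor}, Proposition \ref{twist} and Theorem \ref{thm3}}

\begin{proof}[Proof of Corollary \ref{cor}]
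Suppose the contrary. By \eqref{gf}, $G_\lambda(x,y)$ is annihilated by a finite sum $\mathcal D=\sum_{j\ge0}\lambda^jD_j(\lambda\frac{d}{d\lambda})$, where the $D_j$ are polynomials and $D_0\ne0$. An expansion valid in a sector can be differentiated term by term. So $\mathcal D$ annihilates the formal series $\widehat G=\sum\lambda^\alpha L^lG^{(\alpha,l)}(x,y)$.

The formal derivative $\partial_L$, taken with $\lambda$ fixed, commutes with $\mathcal D$. Thus $\mathcal D\,\partial_L^l\widehat G=0$ for all $l\ge1$. By \eqref{Gcrit} and Theorem \ref{thm2}, $\partial_L^l\widehat G\ne0$. Let $\lambda^{\alpha_l}\Pi_l(L)$ be its lowest term; admissibility gives $\alpha_l\ge l$. Then $D_0(\alpha_l+\partial_L)\Pi_l=0$, which forces $D_0(\alpha_l)=0$. So $D_0$ has infinitely many roots, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{twist}]
Put $s=\sin\theta$, and parametrise the real curve $\varphi=1+\lambda$ by $(\sigma_1z_1,\sigma_2z_2)=R(\phi)(\cos\phi,\cos(\phi+\theta))$. Its equation is $\frac12s^2R^2+R^4f(\phi)+O(R^5)=\lambda$, where
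\[
f(\phi)=\sum_{j=0}^4\frac{\mu_{4-j,j}}{j!(4-j)!}\cos^{4-j}\phi\,\cos^j(\phi+\theta).
\]
Hence $R=s^{-1}\sqrt{2\lambda}\,(1-2\lambda s^{-4}f+o(\lambda))$. As $\iota_1$ preserves $R\cos\phi$, it acts by
\[
\phi\mapsto-\phi-2\lambda s^{-4}\big(f(\phi)-f(-\phi)\big)\cot\phi+o(\lambda).
\]
For the monomial $\cos^{4-j}\phi\cos^j(\phi+\theta)$, the mean of the term of order $\lambda$ is $\lambda\eta_j/(2s^3)$, where
\[
(\eta_0,\dots,\eta_4)=(0,\ 3,\ 6c,\ 1+8c^2,\ 4c+8c^3).
\]
By the symmetry $\phi\mapsto-\phi-\theta$, the corresponding mean for $\iota_2$ is $-\lambda\eta_{4-j}/(2s^3)$. So $\iota_1\circ\iota_2=\Theta^{-1}$ increases $\phi$ on average by
\[
2\theta+\frac{\lambda}{2s^3}\sum_{j=0}^4\frac{\mu_{4-j,j}}{j!(4-j)!}(\eta_j+\eta_{4-j})+o(\lambda).
\]
As $\varphi$ has no cubic terms, the coordinates in \eqref{birk} can be taken linear up to terms of order three. Then $\phi$ differs from $-\arg u$ by a constant and a periodic term of order $\lambda$, and this does not affect the average at order $\lambda$. The last display therefore equals $2\theta+2\theta_1\lambda+o(\lambda)$, which is the stated formula.
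\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Apply \eqref{main} to $q_{n-k}(x',y)$ and use Taylor's formula in $k/n$. For $k\le n/2$ and $n-k$ compatible with $(x',y)$, we get, for some $C,\eta>0$,
\begin{equation}\label{shift}
q_{n-k}(x',y)=\sum_{\alpha\le\kappa,\ l}H_{\alpha,l}(k,x')\frac{(\ln n)^l}{n^{1+\alpha}}+O\Big(\frac{(k+|x'|)^C}{n^{1+\kappa+\eta}}\Big).
\end{equation}
The functions $H_{\alpha,l}$ have polynomial growth. The identity $q_{n-k}=Pq_{n-k-1}$ gives $H_{\alpha,l}(k,\cdot)=PH_{\alpha,l}(k+1,\cdot)$, so
\begin{equation}\label{mart}
N_k^{\alpha,l}=\rho^{-k}\sum_{x'}Z_k(x')H_{\alpha,l}(k,x')
\end{equation}
is a martingale. The particles of generation $k$ lie within distance $Ck$ of $x$ and reproduce independently. Hence $\E(N^{\alpha,l}_{k+1}-N^{\alpha,l}_k)^2\le C(k+1)^C\rho^{-k}$, and $N_k^{\alpha,l}$ converges a.s. to a limit $W_{\alpha,l}$ at a geometric rate.

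Following \cite{GL}, take $k=k_n=\lfloor n^\beta\rfloor$ with $0<\beta<\min(1,\eta/C)$, and write
\[
\rho^{-n}Z_n(y)=\mathbb A_n+\mathbb B_n,\qquad\mathbb B_n=\rho^{-k}\sum_{x'}Z_k(x')\,q_{n-k}(x',y).
\]
Given the first $k$ generations, $\rho^k\mathbb A_n$ is a sum of independent centred variables, one for each particle. Their second moments are bounded, since the Galton--Watson martingale is bounded in $L^2$. So $\E\mathbb A_n^2\le C\rho^{-k_n}$, and $\mathbb A_n=o(n^{-1-\kappa})$ a.s. by the Borel--Cantelli lemma.

Now insert \eqref{shift} into $\mathbb B_n$. The remainder is $o(n^{-1-\kappa})$ a.s., because $\rho^{-k}\sum_{x'}Z_k(x')$ is a.s. bounded and $C\beta<\eta$. Replacing each $N_{k_n}^{\alpha,l}$ by its limit causes an error smaller than any power of $1/n$.
\end{proof}

\section{The martingales and the key decomposition}\label{sec5}

This section contains the proof of Proposition \ref{key}. We first solve $Ag=f$, and then improve the decay of $g$ in small steps, subtracting a multiple of $U_k^0$ whenever the exponent $kp$ is crossed.

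Fix an $\cL$-invariant triangulation of the plane whose vertices are the points of our coset. For a function $g$ on $Q$, let $\tilde g$ be its piecewise affine interpolation. Choose $x_*$ so that the quadrant $Q'=x_*+(0,\infty)^2$ contains $Q-\cS$ and the unit neighbourhood of the support of every $\tilde g$. On $Q'$ we use the coordinates
\[
\zeta(x-x_*)=e^{t+\ii(\phi-\theta/2)},\qquad t\in\R,\quad0<\phi<\theta .
\]
Let $\Upsilon(t,\phi)=\tilde g(x)$, extended as an odd function of $\phi$ to the cylinder $\mathcal C=\R\times(\R/2\theta\Z)$. It vanishes when $t$ is below a fixed constant.

For $x$ in the coset, put $|\nabla g(x)|^2=\E|g(x+X)-g(x)|^2$. Since $\cS$ generates $\cL$, the $\ell^2$ norms of $g$ and $\nabla g$ are comparable to the $L^2$ norms of $\tilde g$ and $\nabla\tilde g$. The same holds locally, up to a bounded enlargement of the region. We say that $g$ has \emph{rate} $\gamma$ if
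\[
\sum_{R\le|x|\le2R}|g(x)|^2\le CR^{2-2\gamma}\qquad\text{for all }R\ge1 .
\]
Equivalently, the $L^2$ norm of $\Upsilon$ on $\{j\le t\le j+1\}$ is $O(e^{-\gamma j})$.

\begin{lem}\label{gain}
Assume \eqref{modes}. Let $Ag=O(|x|^{-N})$, and let $g$ have rate $\gamma\in[0,N-5/2]$. Then $g$ has rate $\gamma+1/10$, possibly after subtracting a multiple of one function $U_k^0$ with $kp<N$.
\end{lem}

\begin{proof}
{\bf Step 1.} We bound the gradient. Let $\chi$ be a real smooth cut-off supported where $|x|\asymp R$, with $|\nabla^i\chi|\le CR^{-i}$. Write $\delta F(x)=F(x+X)-F(x)$. Then
\[
\tfrac12\|\nabla(\chi g)\|^2=\Re\langle A(\chi g),\chi g\rangle=\Re\langle\chi Ag,\chi g\rangle-\Re\sum_x\overline{g(x)}\,\E\big[\delta\chi(x)\,\chi(x)g(x+X)\big].
\]
In the last sum, substitute
\[
\chi(x)g(x+X)=\delta(\chi g)(x)+\chi(x)g(x)-\delta\chi(x)\,g(x+X).
\]
We have $\delta\chi=O(R^{-1})$, and $\E\,\delta\chi=O(R^{-2})$ because $\E X=0$. By the Cauchy--Schwarz inequality,
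\[
\|\nabla(\chi g)\|^2\le C\big(R^{2-N-\gamma}+R^{-\gamma}\|\nabla(\chi g)\|+R^{-2\gamma}\big).
\]
Hence
\begin{equation}\label{cacc}
\sum_{R\le|x|\le2R}|\nabla g(x)|^2\le CR^{-2\gamma}.
\end{equation}

\medskip\noindent{\bf Step 2.} We compare $A$ with the Laplacian $\Delta_0=\partial_\zeta\partial_{\bar\zeta}$. Let $F$ be smooth on the closure of $Q'$, zero on its boundary, supported where $|x|\asymp R$, and such that $|\nabla^iF|\le R^{-i}$ for $0\le i\le3$. We claim that
\begin{equation}\label{consist}
\int_{Q'}\tilde g\,\Delta_0F=O(R^{-\gamma-1/2}).
\end{equation}
Indeed, $\E F(x-X)-F(x)=\Delta_0F(x)+O(R^{-3})$ for $x\in Q$. The function $\Delta_0F$ varies by $O(R^{-3})$ on each triangle, and $\sum_{|x|\asymp R}|g|\le CR^{2-\gamma}$. Up to a constant factor and an error $O(R^{-1-\gamma})$, the integral therefore equals
\[
\sum_{x\in Q}g(x)\big(\E F(x-X)-F(x)\big)=-\sum_{x\in Q}F(x)Ag(x)+\sum_{x\in(Q-\cS)\setminus Q}F(x)\,\E g(x+X).
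\]
The first sum on the right is $O(R^{2-N})$. The second one has $O(R)$ nonzero terms, all at bounded distance from the boundary of $Q'$. In these terms $|F(x)|\le C/R$ and $|\E g(x+X)|\le|\nabla g(x)|$. By \eqref{cacc}, this sum is $O(R^{-1}R^{1/2}R^{-\gamma})$, which proves \eqref{consist}.

\medskip\noindent{\bf Step 3.} Let $\Delta=\partial_t^2+\partial_\phi^2$, and let $\chi_j(t)=\chi_0(t-j)$ be a smooth partition of unity with $\chi_0$ compactly supported. By \eqref{cacc} and the conformal invariance of the Dirichlet integral,
\[
\|\chi_j\Delta\Upsilon\|_{H^{-1}(\mathcal C)}\le Ce^{-\gamma j}.
\]
Since $\Upsilon$ is odd in $\phi$, it suffices to test it against odd functions, and these vanish at $\phi=0$ and $\phi=\theta$. So \eqref{consist} and the embedding $H^5\subset C^3$ give
\[
\|\chi_j\Delta\Upsilon\|_{H^{-5}(\mathcal C)}\le Ce^{-(\gamma+1/2)j}.
\]
By interpolation, $\|\chi_j\Delta\Upsilon\|_{H^{-2}}\le Ce^{-(\gamma+1/8)j}$. Thus $e^{\gamma't}\Delta\Upsilon\in H^{-2}(\mathcal C)$ for every $\gamma'<\gamma+1/8$.

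We now argue as in \cite{K}. Write $\Upsilon=\sum_{k\ge1}\Upsilon_k(t)\sin(kp\phi)$. The transform $\widehat\Upsilon_k(s)=\int e^{st}\Upsilon_k(t)\,dt$ is holomorphic for $\Re s<\gamma$. The product $(s^2-k^2p^2)\widehat\Upsilon_k(s)$ is the corresponding transform of $\Delta\Upsilon$, so it extends holomorphically to $\Re s<\gamma+1/8$.

Choose $\gamma'\in(\gamma+1/10,\gamma+1/8)$ outside $p\Z$. On the line $\Re s=\gamma'$ we have $|s^2-k^2p^2|\ge c(|s|^2+k^2)$. Moving the line of inversion there, and using Plancherel's identity, we obtain
\[
\Upsilon=\sum_{\gamma\le kp<\gamma'}C_k\,e^{-kpt}\sin(kp\phi)+\Upsilon',\qquad e^{\gamma't}\Upsilon'\in L^2(\mathcal C).
\]
The sum has at most one term, because $p>1$. The function $e^{-kpt}\sin(kp\phi)$ is a nonzero multiple of $\Xi_k(x-x_*)$. By \eqref{modes}, it differs from a multiple of the interpolation of $U_k^0$ by $O(|x|^{-kp-1/2})$ as $|x|\to\infty$. Since $kp+1/2>\gamma+1/10$, the lemma follows.
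\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\mathcal H$ be the completion of the finitely supported functions on $Q$ for the norm $\|\nabla g\|$. The Poincar\'e inequality in the variable $\phi$ gives the Hardy inequality $\||x|^{-1}g\|\le C\|\nabla g\|$. As $|x|f\in\ell^2(Q)$, the function $f$ defines a bounded functional on $\mathcal H$.

The form $\langle Ag,h\rangle$ is coercive on $\mathcal H$. It is also bounded, because $\E X=0$ implies $|1-\varphi(\ii\xi)|\le C\Re(1-\varphi(\ii\xi))$. By the Lax--Milgram theorem, there is $g\in\mathcal H$ with $Ag=f$. By the Hardy inequality, $g$ has rate $0$.

Subtracting a multiple of $U_k^0$ preserves the bound $Ag=O(|x|^{-N})$. After finitely many applications of Lemma \ref{gain}, we reach a function $w=g-\sum_kc_kU_k^0$ of rate $N-5/2$. In particular $w=O(|x|^{7/2-N})$. Absorbing into $w$ the terms with $kp\ge N-4$ gives \eqref{decomp}.

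For uniqueness, note that a bounded solution of $Ag=0$ satisfies $|g(x)|\le C\P_x(T>n)$ for all $n$, and hence vanishes. So $f$ determines $w+\sum_kc_kU_k^0$. By \eqref{modes}, the behaviour of this function at infinity determines $c_1,c_2,\dots$ in turn. In particular each $c_k$ is linear in $f$. Finally, $f=A\delta_y$ has the decomposition with $w=\delta_y$ and all coefficients zero. Therefore $A^*h_k(y)=c_k(A\delta_y)=0$.
\end{proof}

\end{document}
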